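\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\diam}{\operatorname{DIAM}}
\newcommand{\tsp}{\operatorname{TSP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{An Additive Metric-Sensitive Guarantee for\\ Deterministic Online Transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{online transportation problem}, $n$ requests are assigned one at a time to a set $S$ of $k$ capacitated servers in a metric space. Seth, Das and Raghvendra gave a deterministic algorithm whose competitive ratio is at most $6.6604k-2.89$ and also $O(\mu(S)\log^2 n)$. Here $\mu(S)\le k$ is the largest ratio of tour length to diameter over subsets of $S$. No deterministic algorithm has ratio below $\mu(S)-1$.

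For every fixed $\beta>0$, we give a deterministic algorithm with ratio $O(\mu(S)+\log^{2+\beta}k)$, for all metrics and capacities. This determines the deterministic competitive ratio, up to a constant factor, for every individual server set with $\mu(S)\ge\log^{2+\beta}k$. An additive term of order at least $\sqrt{\log k}$ is unavoidable.
\end{abstract}

\section{Introduction}

An instance of the \emph{online metric transportation problem} has a set $S$ of $k\ge2$ servers at distinct points of a metric space. Their capacities $b(s)$ are positive integers with sum $n$. Then $n$ requests appear one at a time. Each must be assigned, at once and permanently, to a server with capacity left, and the assignment costs their distance. The competitive ratio is the worst-case ratio of the total cost to the offline optimum $\OPT$.

For unit capacities, the best deterministic ratio in general metrics is $2k-1$ \citep{kp93,kmv94}, and \citet{kp98} conjectured the same value for arbitrary capacities. \citet{hi25} obtained the first linear bound, $8k-5$. It was lowered to $8k-7$ by \citet{ampu26} and to $6.6604k-2.89$ by \citet{sdr26}, whose Robustified Greedy (RG) algorithm generalizes the Robust Matching (RM) algorithm of \citet{r16}. See \citet{j26} for later work on the leading constant.

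A bound in terms of $k$ alone, even $2k-1$, describes only the hardest server sets. \citet{nr17} measure the difficulty of an individual set by
\[
\mu(S)=\max_{S'\subseteq S,\ |S'|\ge2}\frac{\tsp(S')}{\diam(S')}\in[2,k],
\]
where $\tsp$ is the length of a shortest closed tour and $\diam$ is the diameter. They showed that every deterministic algorithm has ratio $\Omega(\mu(S))$ and that RM has ratio $O(\mu(S)\log^2n)$. \citet{sdr26} proved the same upper bound for RG. For doubling dimension $d$, \citet{dr26} showed that RM has ratio $O(k^{1-1/d})$ if $d>1$ and $O(\log^2k)$ if $d=1$. For a given set $S$, these upper bounds can still exceed the lower bound by a polylogarithmic factor. We therefore ask:
\begin{quote}
\emph{Is $\mu(S)$ the deterministic competitive ratio of $S$, up to a constant factor?}
\end{quote}
Taken literally, the answer is no. On the line $\mu(S)=2$, yet the ratio can be $\Omega(\sqrt{\log k})$ \citep{ps21}.

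\medskip\noindent\textbf{Our Contribution.}
We show that the answer is yes apart from an additive polylogarithmic term.

\begin{theorem}\label{thm:main}
For every $\beta>0$, there is a deterministic algorithm for online metric transportation with competitive ratio
\[
O\bigl(\mu(S)+\log^{2+\beta}k\bigr).
\]
The hidden constant depends only on $\beta$.
\end{theorem}

\begin{corollary}[Optimality for each server set]\label{cor:tight}
If $\mu(S)\ge\log^{2+\beta}k$, then for every choice of capacities the optimal deterministic competitive ratio on $S$ is $\Theta_\beta(\mu(S))$.
\end{corollary}

The bound is always $O(k)$, and it is $o(k)$ whenever any deterministic algorithm achieves $o(k)$. It recovers $O(k^{1-1/d})$ in doubling dimension $d>1$. On trees with $\ell$ leaves, where $\mu(S)\le2\ell$, it gives $O(\ell+\log^{2+\beta}k)$.

Our constants are large, so we do not improve the leading constant when $\mu(S)=\Theta(k)$. Since $S$ is known in advance, one can always run the algorithm with the smaller guarantee. We make no claim about running time.

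\medskip\noindent\textbf{Techniques.}
RM is cheap where the servers are sparse. Section~\ref{sec:rm} proves this for a version of RM with rejection penalties, by adapting the clusters and optimal paths of \citet{nr17}. Where the servers are dense, we merge them into units and search each unit along a minimum spanning tree (Section~\ref{sec:coarse}). Such tree walks appear in \citet{hi25} and \citet{ampu26}. We spread requests over them using the harmonic-sum argument familiar from uniform metrics \citep{mnp06}.

Dense regions can be nested deeply. Treating one region may multiply the optimum of the remaining instance by a constant, and such losses compound, as in greedy matching \citep{rt81}. The main new step avoids this (Sections~\ref{sec:alg} and~\ref{sec:ratio}). We order the regions so that earlier ones cover little of any long path, and we discount distances inside regions already treated. The discounted optimum then decreases by enough to pay for each region.

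\paragraph{Preliminaries.}
Put $L=\log_2(2k)$. All finite metric spaces below have at most $k$ points and carry capacities $b$. Balls $B(x,\rho)$ are closed.

A \emph{stream} on $(N,d)$ is a sequence of $\sum_x b(x)$ requests at points of $N$. Its \emph{imbalance} $\nu(x)$ is the number of requests at $x$ minus $b(x)$. We write $\nu^+$ for its positive part and $\ip{\nu}{p}=\sum_x\nu(x)p(x)$. For a pseudometric $e$, let $\|\nu\|_e$ be the least cost of matching the positive units of $\nu$ to its negative units. For a multiset $h$ of arcs, $\partial h$ is outdegree minus indegree.

A \emph{relocation} is a deterministic online procedure that moves each request of a stream to a point of $N$ and pays the distance. Its output is again a stream, so relocations can be chained. An output with imbalance zero is a feasible assignment.

A set is \emph{$\sigma$-separated} if its pairwise distances are at least $\sigma$. Let $N_\sigma(Y)$ be the largest size of such a subset of $Y$, and put
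\[
\Lambda_\rho(Y)=\sum_{\sigma\le\rho}\sigma N_\sigma(Y).
\]
Sums over scales always run over integer powers of two. The function $\Lambda_\rho$ is monotone and subadditive in $Y$. If $Y$ lies in a ball of radius $\rho$, then
\begin{equation}\label{eq:tsp}
\tsp(Y)=O(\Lambda_\rho(Y)),\qquad \Lambda_\rho(Y)=O(\rho+L\cdot\tsp(Y)).
\end{equation}
For the first bound, join each point of a maximal $\sigma$-separated subset to the nearest point of a maximal $2\sigma$-separated subset, for all $\sigma\le2\rho$. For the second, $\sigma N_\sigma(Y)\le\sigma+\tsp(Y)$, and the terms with $\sigma\le\rho/k$ add up to at most $2\rho$.

A \emph{penalty} is a nonnegative $1$-Lipschitz function $p$. It defines the pseudometric
\[
d_p(x,y)=\min\{d(x,y),\,p(x)+p(y)\}.
\]
We call $(N,d,p)$ \emph{$D$-sparse} if $\Lambda_\rho(B(x,\rho))\le D\rho$ whenever $0<\rho\le p(x)$. It is \emph{$(\mu,D)$-sparse} if these balls also satisfy $\tsp(B(x,\rho))\le\mu\rho$. By~\eqref{eq:tsp}, a $D$-sparse space is $(O(D),D)$-sparse.

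A relocation is a \emph{solver of rate $F$} for $(N,d,p)$ if the following hold for every stream. Here $\nu$ and $\nu'$ are the input and output imbalances, and $m=\|\nu\|_{d_p}$ is the \emph{mass}.
\begin{itemize}
\item[(S1)] The cost is $O(Fm)$.
\item[(S2)] We have $\ip{\nu'^+}{p}=O(m)$. Also $\nu-\nu'=\partial h$ for arcs $h$ of total length $O(m)$, each of length at most $p(x)$ for one of its endpoints $x$.
\item[(S3)] There are balls $B(x,\rho)$ with $\rho=O(p(x))$ and total radius $O(m)$ with the following property. Every point that receives a request from another point lies in one of them whose radius is at least the distance from that point to its nearest neighbor.
\end{itemize}
Theorem~\ref{thm:main} follows by applying the next statement a bounded number of times. Hidden constants may depend on that number, but never on the space, the stream, $k$, $\mu$ or $D$.

\begin{proposition}\label{prop:boot}
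Suppose that, for all $D\ge L$, every $D$-sparse space has a solver of rate $F(D)$. Then, for all $\mu\ge2$ and $D\ge L$, every $(\mu,D)$-sparse space has a solver of rate
\[
\mu+F\bigl(O(\sqrt{DL})\bigr)\log\mu .
\]
\end{proposition}

\section{Robust Matching with Penalties}\label{sec:rm}

Let $(N,d,p)$ be $D$-sparse and put $q=p/100$. We run the primal-dual form of RM \citep{r16,sdr26} with parameter $2$ and an option to reject. Each request is moved to a point and is either \emph{accepted} or \emph{rejected} there. A point $v$ is \emph{free} if it has accepted fewer than $b(v)$ requests.

\paragraph{Feasibility.}
We keep a multiset $f$ of arcs, initially empty, and dual weights $0\le y\le q$, initially zero. They satisfy
\[
y(u)-y(v)\le2d(u,v)\ \text{ for all }u,v,\qquad
y(u)-y(v)\ge d(u,v)\ \text{ for }(u,v)\in f.
\]
In addition, $y=0$ at free points, and $y=q$ at points where a request has been rejected.

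\paragraph{Residual graph.}
Every pair gives a \emph{forward} arc $(u,v)$ of slack $2d(u,v)-y(u)+y(v)$. Every $(u,v)\in f$ gives a \emph{backward} arc $(v,u)$ of slack $y(u)-y(v)-d(u,v)$. Each free point has an accepting arc of slack zero to a sink. Each point $u$ has a rejecting arc of slack $q(u)-y(u)$ to the sink.

\paragraph{Processing a request.}
For a request at $r$, let $\ell(v)$ be the distance from $r$ in the residual graph, and let $\Delta$ be the distance to the sink.
\begin{enumerate}
\item Increase every $y(v)$ by $\max\{\Delta-\ell(v),0\}$.
\item Take a simple shortest path to the sink. Insert its forward arcs into $f$ and delete the arcs it traverses backward.
\item Move the request to the last point before the sink. Accept or reject it according to the last arc.
\end{enumerate}
On each residual arc, the increase at the tail exceeds that at the head by at most the slack, with equality on the chosen path. So all slacks stay nonnegative and those on the path become zero. This preserves feasibility.

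\subsection{Optimal paths}

Let $g$ be an optimal matching for $m=\|\nu\|_{d_p}$, directed so that $\partial g=\nu$. Write $|a|$ for the $d$-length of an arc $a$. At any moment, let $J$ consist of $g$ and the reversed arcs of $f$. Then $\partial J(v)$ is the number of requests from $v$ not yet moved, including future ones, plus the number rejected at $v$, minus the unused capacity of $v$.

Decompose $J$ into arc-disjoint simple cycles and paths, with $(\partial J(v))^+$ paths starting at each $v$. All paths end at free points. A point with $y>0$ is not free, so it starts one path for each of its unmoved or rejected requests.

\begin{lemma}\label{lem:path}
Let $\gamma$ be a simple path in $J$ from a point $x$ with $y(x)>0$ to a point with $y=0$. There is a power of two $\rho\in[y(x)/2,\,8q(x)]$ such that the arcs $a\in g$ on $\gamma$ with tail in $B(x,\rho)$ satisfy
\[
\sum\min\{|a|,\rho\}\ge\rho/6 .
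\]
Each such tail $u$ has $p(u)\ge2\rho$.
\end{lemma}

\begin{proof}
Consider an initial part of $\gamma$ of length $\ell$, of which $I$ is in $g$. By feasibility, the weight at its end is at least $y(x)+\ell-3I$. For the whole path, of length $\ell_0$, this gives $I\ge\ell_0/3$ and $\ell_0\ge y(x)/2$.

Let $\rho$ be the least power of two that is at least $\min\{\ell_0,4q(x)\}$. If $\ell_0\le\rho$, the sum is at least $\ell_0/3\ge\rho/6$. Otherwise take the shortest initial part of length $\ell>\rho$. All its tails lie in $B(x,\rho)$. Since $\rho\ge4q(x)$, we have $\ell-3I\le q(x)+\ell/100\le\ell/2$. Thus $I\ge\rho/6$, and truncating lengths at $\rho$ keeps this bound. Finally, $p(u)\ge100q(x)-\rho\ge2\rho$.
\end{proof}

\begin{lemma}\label{lem:base}
This algorithm is a solver of rate $DL$.
\end{lemma}

\begin{proof}
(S1). Call the value of $y(r)$ after the update the \emph{price} of the request. If its path has forward length $I$ and backward length $I'$, its price is at least $2I-I'$. Every deleted arc was inserted earlier, so $\sum I'\le\sum I$. Hence the cost is at most $\sum(I+I')\le2\sum(2I-I')$, and it suffices to bound the prices.

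Fix a power of two $w$, and scan the requests with price in $(w,2w]$ in arrival order. A request joins a cluster whose center is at distance less than $w/4$, if there is one. Otherwise it becomes a new center. Consider the moment just after the dual update for a center. No member of its cluster has been moved, and all lie at points with $y\ge w/2$. They therefore start arc-disjoint paths in $J$.

Lemma~\ref{lem:path} gives each member a radius $\rho\ge w/4$. Discard the arcs shorter than $\rho/(12k)$. The remaining arcs still have $\sum\min\{|a|,\rho\}\ge\rho/12$. Charge $24(w/\rho)\min\{|a|,\rho\}$ to each of them, which covers the member's price.

Fix $a\in g$ with tail $u$. For given $w$ and $\rho$, it is charged at most once for each center in $B(u,2\rho)$. These centers are $w/4$-separated, and $2\rho\le p(u)$. Summing over $w$ and using sparsity gives a charge of $O(D\min\{|a|,\rho\})$. Only radii $\rho\le\min\{12k|a|,p(u)\}$ occur. The total charge to $a$ is therefore $O(DL\min\{|a|,p(u)\})$, and these charges add up to $O(DLm)$.

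(S2). Take $h=f$ at the end. Every $(u,v)\in f$ has $d(u,v)\le y(u)\le p(u)$. Since $y$ vanishes at free points,
\[
\sum_{a\in f}|a|+\sum_{\text{rejections}}q\ \le\ \ip{\nu}{y}=\sum_{(u,v)\in g}\bigl(y(u)-y(v)\bigr)\le2m .
\]
Moreover, $\nu'^+(v)$ is at most the number of rejections at $v$.

(S3). Suppose a request is moved to $v$ by a path whose last arc before the sink is $(x,v)$. Consider $J$ after the move.

If the request was accepted, then $y(v)=0$, so the arc was forward and $y(x)=2d(x,v)$. Now $J$ contains $(v,x)$. Following its path or cycle from $x$ leads to a point with $y=0$.

If the request was rejected, then $y(x)-y(v)\le q(x)-q(v)$. So the arc was backward and $y(v)\ge d(x,v)$. In this case $v$ starts a path of $J$.

In either case, apply Lemma~\ref{lem:path} and double the radius. We get a ball that contains $v$ and has radius at least $d(x,v)$. The arcs of $g$ with tails in it have $d_p$-cost at least $1/12$ of its radius. Select disjoint balls greedily by decreasing radius and triple them. They contain all the others, and their total radius is at most $36m$.
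\end{proof}

\section{Coarsening the Server Set}\label{sec:coarse}

Assume from now on the hypothesis of Proposition~\ref{prop:boot}, and put $\kappa=1/100$. The next lemma needs only a sparse \emph{subset} of the servers. In return, each excess request at $x$ adds a \emph{resolution} $\delta(x)$ to the mass.

\begin{lemma}[Coarsening]\label{lem:coarse}
Let $0\le\delta\le p$ be $\kappa$-Lipschitz functions on $(S,e)$. Let $\mu\ge2$, $D\ge L$ and $A\subseteq S$, and suppose that:
\begin{itemize}
\item[(i)] every $x\in S$ is within distance $1000\,\delta(x)$ of a point of $A$ at which $\delta$ is within a factor $3$ of $\delta(x)$;
\item[(ii)] $(A,e,p)$ is $D$-sparse;
\item[(iii)] $\tsp(B(x,\rho))\le\mu\rho$ for all $x\in S$ and $\rho\le C_2\,p(x)$, where $C_2$ is a large constant.
\end{itemize}
Then some relocation satisfies (S1)--(S3) with rate $\mu+F(D)\log\mu$ and mass
\[
m=\|\nu\|_{e_p}+\ip{\nu^+}{\delta},
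\]
except that the arcs in (S2) have length at most $C_1p(x)$. Here $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
\emph{Runs.} Add a vertex $o$, joined to each $x\in S$ by an edge of weight $\delta(x)$, and take a minimum spanning tree. Deleting $o$ leaves trees rooted at the neighbors of $o$. Each remaining edge $uv$ has $e(u,v)\le\max\{\delta(u),\delta(v)\}$, and hence $e(u,v)\le2\delta(u)$.

Cut the closed depth-first walk of each tree into pieces. A piece starting at $x$ ends when its length reaches $\delta(x)$ or the walk ends. Its length is at most $4\delta(x)$. The servers first visited in a piece, in order, form a \emph{run}.

For $\rho=O(p(z))$, we claim that
\begin{equation}\label{eq:runs}
\sum\delta(x)=O(\mu\rho),\quad\text{summed over pieces with start }x\in B(z,\rho)\text{ and }\delta(x)\le\rho .
\end{equation}
Indeed, such a piece lies in $B(z,5\rho)$. Either it has length at least $\delta(x)$, or it is the last piece of its walk and ends at a root whose edge to $o$ weighs at least $\delta(x)/2$. The edges of a minimum spanning tree inside a vertex subset weigh no more than a minimum spanning tree of that subset. For $B(z,5\rho)\cup\{o\}$, this is $O(\mu\rho)$ by (iii).

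\emph{Units.} Let $N$ be a maximal subset of $A$ with $e(v,v')\ge\min\{\delta(v),\delta(v')\}$ for distinct $v,v'$. Then $e(v,v')\ge\delta(v)/2$. Using (i) and maximality, assign each run with start $x$ to a point $v\in N$ with $e(x,v)=O(\delta(x))$ and $\delta(v)=\Theta(\delta(x))$. The runs assigned to $v$ form its \emph{unit}. Discard points with empty units, and let $\pi(x)\in N$ be the point whose unit contains $x$. The unit of $v$ lies within distance $O(\delta(v))$ of $v$. By~\eqref{eq:runs}, it has $t_v=O(\mu)$ runs. (If $\delta(v)=0$, it is the single server $v$.)

Give each $v\in N$ the capacity of its unit. Run the solver for $(N,e,p)$ on the stream mapped by $\pi$. Since $\delta$ is $1$-Lipschitz for $e_p$, we have $|\ip{\nu}{\delta}|\le m$, and so $\ip{|\nu|}{\delta}=O(m)$. The mapped stream therefore has mass $O(m)$.

\emph{Serving a unit.} Admit the requests that the solver outputs at $v$ until its capacity is reached. A later request stays where it is if it already lies in the unit, and otherwise goes to any server of the unit. An admitted request is \emph{regular} if it arrived at a server $s$ of this unit and was among the first $b(s)$ input requests at $s$. Let $n_v$ count the other admitted requests.

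A regular request starts at its own server and walks forward along its run to the first server with unused capacity. Any other admitted request, and any regular request that walks off the end, is \emph{dispatched}. It goes to the non-full run with the fewest dispatches so far and takes the first server there with unused capacity.

If a server holds anything other than its own regular requests, all earlier servers in its run are full. So a request walks off a run only when the run is full. Every initial part of a run has room for its own regular requests. Hence the number of regular requests leaving that part is at most the number of dispatches to the run.

It follows that movement inside the unit costs $O(\delta(v))$ per dispatch. It also follows that the non-full runs together have received at most $n_v$ dispatches at any time. Order the runs by the time they fill, with unfilled runs last. The $j$th run from the end receives at most $n_v/j+1$ dispatches. Thus the unit costs
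\[
O\bigl(\delta(v)(n_v\log\mu+t_v)\bigr),
\]
and it costs nothing if $n_v=0$.

\emph{Cost and locality.} By the separation of $N$, a move between units costs at most a constant times the solver's move. For the same reason, $\sum_v\delta(v)n_v$ is at most a constant times the solver's cost plus $O(\ip{\nu^+}{\delta})$. These terms contribute $O((1+F(D))\,m\log\mu)$.

Call a unit \emph{touched} if it receives a request from another unit or contains a server with $\nu>0$. Take the solver's balls from (S3), together with the balls $B(x,\delta(x))$ for $\nu(x)>0$, and enlarge them by a constant factor. Their total radius is $O(m)$. Each touched unit lies in one of them whose radius exceeds $\delta$ at the start of each of its runs. By~\eqref{eq:runs}, the touched units have $\sum\delta(v)t_v=O(\mu m)$. This proves (S1).

The same balls give (S3). A move inside a unit has length $O(\delta(v))$. If the unit is entered from outside, each of its servers is within $O(e(v,v'))$ of another server, where $v'$ is the nearest neighbor of $v$ in $N$.

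\emph{Imbalance.} Only requests that were not admitted contribute to $\nu'^+$, and $p(x)=O(p(\pi(x)))$. So $\ip{\nu'^+}{p}=O(m)$ by (S2) for the solver. The solver's output has $e_p$-norm $O(m)$, which gives $|\ip{\nu'}{\delta\circ\pi}|=O(m)$ and hence $\ip{|\nu'|}{\delta}=O(m)$. For $h$, take the solver's arcs together with $|\nu(x)|+|\nu'(x)|$ suitably directed arcs between each $x$ and $\pi(x)$. The latter have length $O(\delta(x))$, with an absolute constant.
\end{proof}

\section{The Algorithm}\label{sec:alg}

We now build the solver of Proposition~\ref{prop:boot}. Fix a $(\mu,D)$-sparse space $(S,d,\bar p)$, and put
\[
Q=\sqrt{DL},\qquad \eta=\min\{\kappa,1/(2C_1)\},\qquad K=20/\eta,\qquad \theta=1/(320K).
\]
A small constant $\eps$ is fixed in Lemma~\ref{lem:potential}. A constant $\zeta>0$ is chosen last, small in terms of all the others. A scale $\lambda$ is \emph{admissible at $x$} if $\lambda\le\zeta\bar p(x)$.

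Embed $S$ isometrically in the first $k$ coordinates of $X=\ell_\infty^{k+1}$. Balls are now taken in $X$, where they are convex, and paths are polygonal.

\subsection{Spots and groups}

A \emph{spot} $(z,r)$ has center $z\in S$, radius $r$, \emph{body} $B(z,2r)$ and \emph{halo} $B(z,Kr)$. It is \emph{pending} from its creation until it is \emph{closed}. The following construction does not depend on the requests. It keeps a set $A$ of \emph{active} servers, initially $S$. It has one step for each power of two $\lambda$, in increasing order.

\begin{enumerate}
\item \textbf{Create spots.} Let $Y_\sigma(z)$ be the set of active servers in $B(z,\lambda)$ outside the bodies of all spots that are pending or have radius at least $\sigma$. While there is a $z\in A$ outside the pending bodies, with $\lambda$ admissible at $z$ and
\begin{equation}\label{eq:create}
\sum_{\sigma\le\lambda}\sigma N_\sigma(Y_\sigma(z))>Q\lambda,
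\end{equation}
create the spot $(z,\lambda)$.

\item \textbf{Close groups.} A pending spot $(z,r)$ \emph{passes the test} if $\lambda$ is admissible at $z$ and the spots created so far whose halos meet $B(z,\lambda)$ have total radius at most $\theta\lambda$. Its \emph{group} is its connected component in the intersection graph of the pending halos. While some spot passes the test, close its group. Each spot of the group gets the \emph{tag} $\lambda$, and all points of its body other than its center are removed from $A$.
\end{enumerate}

Since $Q\ge2$, nothing happens when $\lambda$ is below the least distance in $S$ or above $\max\bar p$. Spots that are never closed get the tag $\infty$. At any moment, define
\[
\delta(x)=\max\Bigl\{0,\ \max_{(z,r)\text{ closed}}\bigl(5r-\kappa\,d(x,z)\bigr)\Bigr\}.
\]
This function is $\kappa$-Lipschitz. The term for $(z,r)$ is positive only inside $B(z,Kr/4)$.

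\subsection{Properties used in the analysis}

\begin{lemma}[Separation]\label{lem:sep}
\leavevmode
\begin{itemize}
\item[(a)] If a group is closed at step $\lambda$ by the test at $z$, its radii add up to at most $\theta\lambda$ and its halos lie in $B(z,\lambda/8)$.
\item[(b)] If a halo with tag $\lambda$ meets the halo of a spot $(z,r)$ that is closed later or never, then $r\ge2\lambda$.
\item[(c)] For any path of length $\ell$, the halos with tag at most $16\ell$ that meet it have total diameter at most $\ell/10$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The halos meeting $B(z,\lambda)$ have total diameter at most $2K\theta\lambda=\lambda/160$. So a chain of intersecting halos starting at $z$ cannot leave $B(z,\lambda/8)$.

(b) If $(z,r)$ had been pending when the first spot was closed, they would be in the same group. So it was created at a later step.

(c) Mark a point of the path in each of these halos. Repeatedly select a remaining halo with the largest tag $\lambda$, and remove all halos whose marks are within $\lambda/2$ of its mark. The removed halos existed when the selected one was closed, and by (a) they meet the ball of that test. So their total radius is at most $\theta\lambda$.

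If several halos are selected, the balls of radius $\lambda/4$ around their marks are disjoint, and each contains length at least $\lambda/4$ of the path. If only one is selected, its tag is at most $16\ell$. In both cases the selected tags add up to at most $16\ell$. The total diameter is at most $32K\theta\ell=\ell/10$.
\end{proof}

\begin{lemma}[Covering]\label{lem:cover}
Every inactive server $x$ is within distance $\delta(x)$ of an active server, and both lie in one closed spot's halo.
\end{lemma}

\begin{proof}
The server $x$ was removed by a spot $(z_1,r_1)$. Suppose $z_1$ has also been removed, by $(z_2,r_2)$. This spot is in the same group or a later one, and we claim that $r_2\ge2r_1$. For a later group, this follows from Lemma~\ref{lem:sep}. Within one group, the center of the later spot is outside the body of the earlier one, which forces $2r_1<d(z_1,z_2)\le2r_2$.

Continuing in this way, we reach an active center $z_j$ with $d(x,z_j)\le2\sum_i r_i\le4r_j\le\delta(x)$.
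\end{proof}

\begin{lemma}[Centers]\label{lem:centers}
Let $x\in S$, $\sigma\le\rho\le\bar p(x)/8$ and $\sigma\le K\zeta\bar p(x)$. Consider the spots with radius at most $\rho$ and tag at least $\sigma$. Any $\sigma$-separated set of their centers in $B(x,\rho)$ has $O\bigl((D/Q)\rho/\sigma\bigr)$ points.
\end{lemma}

\begin{proof}
First consider all spots of radius at most $\rho$ centered in $B(x,2\rho)$. For a fixed scale $\tau$, take the $\tau$-separated sets counted in~\eqref{eq:create} by those of radius at least $\tau$. Their union is $\tau$-separated, since each later set avoids the bodies of the earlier spots. Summing~\eqref{eq:create} shows that these spots have total radius at most
\begin{equation}\label{eq:mass}
\Lambda_{3\rho}(S\cap B(x,3\rho))/Q\le3D\rho/Q .
\end{equation}

Let $w$ be the largest power of two not exceeding $\sigma/(4K)$. The number of centers of spots with radius above $w$ is bounded by~\eqref{eq:mass}. Any other center $z$ belongs to a spot that was still pending at the end of step $w$, and $w$ is admissible at $z$. That spot failed the test. Hence the spots of radius at most $w$ centered within $(K+1)w<\sigma/2$ of $z$ have total radius above $\theta w$. These families are disjoint for different $z$, so~\eqref{eq:mass} bounds their number too.
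\end{proof}

\begin{lemma}[Density]\label{lem:density}
Consider any moment after the spots of step $\lambda$ have been created. Let $Y\subseteq A$ have diameter at most $\lambda$, with $\lambda$ admissible at all its points. If $Y$ avoids the bodies of the pending spots of radius at most $\lambda$, then $\Lambda_\lambda(Y)=O(Q\lambda)$.
\end{lemma}

\begin{proof}
Look back at the end of spot creation in step $\lambda$, and fix $\sigma\le\lambda$. Suppose a point of $Y$ was then in the body of a spot that was pending or had radius at least $\sigma$. By hypothesis, that spot is now closed. The point is still active, so it is the center, and the tag is at least $\sigma$. By Lemma~\ref{lem:centers}, such points contribute $\min\{k,O((D/Q)\lambda/\sigma)\}$ to $N_\sigma(Y)$. Their contribution to $\Lambda_\lambda(Y)$ is $O(\lambda+DL\lambda/Q)=O(Q\lambda)$.

If some $z\in Y$ was then outside all pending bodies, the other points lay in $Y_\sigma(z)$. They contribute at most $Q\lambda$, because~\eqref{eq:create} failed at $z$. If there was no such $z$, there are no other points.
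\end{proof}

\subsection{The region of a group}

Fix a group $\G$, and take $A$ and $\delta$ just before it is closed. Call the halos of the previously closed spots \emph{old}.

\paragraph{Discounted metric.}
A segment that lies in one old halo may be declared \emph{cheap}. The \emph{price} of a path is $\eps$ times the length of its cheap segments plus the length of its other segments. Let $e(x,y)$ be the least price of a path from $x$ to $y$, so that $\eps d\le e\le d$. Two cheap segments in one halo, with everything between them, can be replaced by a single cheap segment. So the minimum is attained by a path that uses each halo at most once.

\paragraph{Boundary.}
We need a region around $\G$ with few shortcuts near its boundary. Start with $Z$ equal to the complement of the union of the interiors of the halos of $\G$. Apply the following rule as long as possible.
\begin{quote}
Take a path of length $\ell\ge0$ that starts in $Z$. If the old halos that meet it, have tag at least $\ell$, and have not yet been added have total diameter above $\ell/4$, add them to $Z$.
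\end{quote}
At the end, put $\Omega=X\setminus Z$ and $p_0(x)=e(x,Z)$. Call the old halos that were not added \emph{inner}. By the case $\ell=0$, they lie in $\Omega$. By the rule and Lemma~\ref{lem:sep}(c),
\begin{equation}\label{eq:light}
\text{a path of length $\ell$ from $Z$ meets inner halos of total diameter at most $\ell/2$.}
\end{equation}

\begin{lemma}[Straightening]\label{lem:region}
\leavevmode
\begin{itemize}
\item[(a)] Let a path from $u$ have price $c$ and lie in $\Omega$, except possibly for its endpoints. Then there is such a path with the same endpoints and length at most $2c+2p_0(u)$.
\item[(b)] On $\Omega$, we have $\delta\le\eta p_0$.
\item[(c)] For $(z,r)\in\G$, we have $p_0\ge Kr/8$ on $B(z,Kr/4)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) All cheap segments lie in inner halos. Shortcut the path so that it uses each at most once. Its length $\ell$ is then at most $c$ plus the total diameter of the inner halos it meets. If $u\in Z$, then~\eqref{eq:light} gives $\ell\le2c$. In particular, any point $u$ is reached from $Z$ by a path of length at most $2p_0(u)$. For general $u$, prepend this path. Then~\eqref{eq:light} gives $\ell\le c+p_0(u)+\ell/2$.

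(b) If $\delta(x)>0$, then $\delta(x)\le5r'$ for a spot of radius $r'$ whose halo is inner and contains $x$. Applying~\eqref{eq:light} to the path from $Z$ to $x$ gives $2Kr'\le p_0(x)$.

(c) Since $d(x,Z)\le2p_0(x)$, it suffices to show that $Z$ misses $B(z,Kr/2)$. Suppose an added halo $H_1$ meets this ball.

Assume $H_i$ is an added halo meeting $B(z,(K-2)r)$. Let $\gamma_i$, of length $\ell_i$, be the path that caused its addition. By Lemma~\ref{lem:sep}, $H_i$ has tag at most $r/2$ and diameter at most $r/8$. So $\ell_i\le r/2$, and $\gamma_i$ lies in the interior of the halo of $(z,r)$. All halos added with $H_i$ therefore have tag at most $r/2$, and $\gamma_i$ starts in a halo $H_{i+1}$ that was added earlier. This sequence must reach a halo $H_{j+1}$ that misses $B(z,(K-2)r)$.

Let $\Delta$ be the total diameter of the halos added because of $\gamma_1,\dots,\gamma_j$. Then $\sum_i\ell_i<4\Delta$. Start in $H_1\cap B(z,Kr/2)$. For $i=1,\dots,j$, cross $H_i$ to $\gamma_i$, follow $\gamma_i$ to its end, and return to its start. This path meets all those halos. Its length is at least $r$ and at most $\Delta+2\sum_i\ell_i\le9\Delta$. Lemma~\ref{lem:sep}(c) now gives $\Delta\le9\Delta/10$, a contradiction.
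\end{proof}

\subsection{Processing a stream}

The solver is a chain of \emph{rounds}. There is one round for each closed group $\G$, in closing order. It uses the objects $A,\delta,e,\Omega$ above and the penalty $p=\eta p_0$.

A \emph{final round} follows. In it, $\G$ is the set of spots never closed, and $A$ and $\delta$ have their final values. We use $p=\zeta\bar p/8$ and $\Omega=\{p>0\}$, and we replace $\eps$ by $1$, so that $e=d$.

In each round, put
\[
W(x)=\min_{(z,r)\in\G}\bigl(e(x,z)+r\bigr),\qquad p_1=\min\{p,\kappa W\},
\]
with $W=\infty$ if $\G$ is empty. The functions $p$, $p_1$ and $\eps\delta$ are $\kappa$-Lipschitz for $e$. We claim that
\begin{equation}\label{eq:round}
\eps\delta\le p_1\ \text{ on }\Omega,\qquad p_1=\kappa W\ \text{ on the bodies of }\G .
\end{equation}
At the center of $(z,r)\in\G$, Lemma~\ref{lem:sep} gives $\delta(z)\le5\theta r\le\kappa r$. Hence $\eps\delta\le\kappa W$ everywhere. On the body of $(z,r)$, we have $W\le3r$. For a closed group, \eqref{eq:round} now follows from Lemma~\ref{lem:region}(b,c). For the final round, it follows from admissibility, which gives $\delta\le10\theta\zeta\bar p$ and $r\le\zeta\bar p(z)$.

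A round applies Lemma~\ref{lem:coarse} twice, in the metric $e$.
\begin{enumerate}
\item \textbf{Fine stage.} Use the penalty $p_1$, the resolution $\min\{\eps\delta,p_1\}$, and the set $A_1=A\cup(S\setminus\Omega)$.

\item \textbf{Coarse stage.} Use the penalty $p$, the resolution $p_1$, and the following subset $A_2$ of $A_1$. For each power of two $w$, let $\Gamma_w$ be a maximal $w$-separated set, under $e$, of centers of spots of $\G$ with radius at most $w$. An active server $x$ in a body of $\G$ has \emph{level} $w$ if $W(x)\in(w/2,w]$. Assign it an \emph{anchor} in $\Gamma_w$ within $e$-distance $2w$. Keep one server for each pair of level and anchor, and keep all points of $A_1$ outside the bodies of $\G$.
\end{enumerate}

\begin{lemma}[Rounds]\label{lem:round}
A round satisfies (S1)--(S3) for $(S,e,p)$ with rate $\mu+F(O(Q))\log\mu$ and mass
\[
\|\nu\|_{e_p}+\eps\ip{\nu^+}{\delta\,\mathbf 1_\Omega},
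\]
except that the arcs in (S2) have length at most $C_1p(x)$. The constants in (S2) do not depend on $\eps$ or $\zeta$.
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:coarse}, with $\mu/\eps$ in place of $\mu$ and $O(Q)$ in place of $D$.

\emph{Conditions (i) and (iii).} For the fine stage, (i) follows from Lemma~\ref{lem:cover} and~\eqref{eq:round}. In the coarse stage, a discarded server $x$ is within $4w\le800\,p_1(x)$ of a kept server of the same level, so (i) holds again. Condition (iii) follows from the sparsity of $S$, since $p\le\zeta\bar p$ and $\zeta$ is small.

\emph{Condition (ii), fine stage.} Let $Y$ be the part of $A_1$ within $e$-distance $\rho\le p_1(x)$ of $x$. Then $Y\subseteq A\cap\Omega$, and we may assume $|Y|\ge2$. Let $\lambda\le4\rho/\eps$ be the least power of two that is at least the $d$-diameter of $Y$. By Lemma~\ref{lem:sep}(a), or by the choice of $p$ in the final round, step $\lambda$ is over and $\lambda$ is admissible on $Y$. Also, $Y$ avoids all pending bodies outside $\G$.

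Suppose $u\in Y$ lies in the body of $(z,r)\in\G$. Then $\rho\le\kappa W(x)\le\kappa(\rho+3r)$, so $e(u,u')<r/10$ for all $u'\in Y$. We claim that $d(u,u')\le r/8$. This is clear in the final round. Otherwise, suppose it fails, and take a cheapest path from $u$ to $u'$ that uses each halo at most once. By Lemma~\ref{lem:sep}(b,c), at most a tenth of its initial part of length $r/8$ is cheap. Its price then exceeds $r/10$, a contradiction.

Hence $\lambda<r$ for every such spot, and Lemma~\ref{lem:density} applies. Sets that are $\sigma$-separated under $e$ are also $\sigma$-separated under $d$. So $\Lambda_\rho(Y)=O(Q\rho)$ in the metric $e$.

\emph{Condition (ii), coarse stage.} Let $\rho\le p(x)$. Lemma~\ref{lem:density} applies in the same way to the points of $A_2$ in the $e$-ball of radius $\rho$ around $x$ that lie outside the bodies of $\G$. For $\sigma\le\rho$, consider a $\sigma$-separated set of the remaining points of $A_2$ in this ball. We count their anchors with Lemma~\ref{lem:centers}. The lemma applies because the radii involved are $O(\zeta\bar p(x)/\eps)$, while the separations are at most $K\zeta\bar p(x)$ and at most the tag of $\G$.

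Points of level at most $\sigma/8$ have $\sigma/2$-separated anchors, so there are $O((D/Q)\rho/\sigma)$ of them. Points of one level $w>\sigma/8$ have distinct anchors in $\Gamma_w$, so there are $O((D/Q)(1+\rho/w))$ of them. Since $W$ is $1$-Lipschitz, only $O(1)$ levels above $4\rho$ occur. The total is $O((D/Q)\rho/\sigma)$, and it is also at most $k$. These points therefore contribute $O(\rho+DL\rho/Q)=O(Q\rho)$ to $\Lambda_\rho$.

\emph{Combining the stages.} The mass of the fine stage is at most the stated mass. By (S2) for that stage, its output $\nu_1$ has $\|\nu_1\|_{e_p}+\ip{\nu_1^+}{p_1}$ at most a constant times the stated mass. This is the mass of the coarse stage. Adding the two guarantees proves the lemma. The constants in (S2) are those of Lemma~\ref{lem:coarse}, which do not depend on its parameters $\mu$ and $D$.
\end{proof}

\section{Competitive Ratio}\label{sec:ratio}

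Fix an input stream with imbalance $\nu_0$ and mass $m=\|\nu_0\|_{d_{\bar p}}$. In an optimal matching for $m$, consider each pair $(x,y)$ with $d(x,y)>\bar p(x)+\bar p(y)$. Using the last coordinate of $X$, place a negative unit at $(x,\bar p(x))$ and a positive unit at $(y,\bar p(y))$. Let $\omega$ be the sum of these units. Then $\|\nu_0+\omega\|_d\le m$. Each unit is at distance at least $\bar p(z)/2$ from every server $z$, so it lies outside all halos.

Between rounds, define the potential
\[
\Phi=\|\nu+\omega\|_e+\eps\ip{\nu^+}{\delta}.
\]
Here $\nu$ is the current imbalance, and $e$ and $\delta$ are given by the groups processed so far. Initially $\Phi\le m$.

\begin{lemma}[Potential drop]\label{lem:potential}
If $\eps$ is small enough, the round of a closed group decreases $\Phi$ by at least half of its mass.
\end{lemma}

\begin{proof}
Realize $\|\nu+\omega\|_e$ by cheapest paths, and cut them wherever they enter or leave $\Omega$. Let $c$ be the total price of the pieces inside $\Omega$, and put
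\[
M=c+\eps\ip{\nu^+}{\delta\,\mathbf 1_\Omega}.
\]
A path from $x$ to $y$ either stays in $\Omega$ or has price at least $p_0(x)+p_0(y)$ inside $\Omega$. Also, $\omega$ has total zero and lies in $Z$, where $e_p$ vanishes. Hence $\|\nu\|_{e_p}\le c$, and the mass of the round is at most $M$.

In the rest of this proof, hidden constants do not depend on $\eps$ or $\zeta$. By Lemma~\ref{lem:round}, the output $\nu'$ satisfies $\ip{\nu'^+}{p_0}=O(M)$ and $\nu-\nu'=\partial h$, where $h$ has $e$-length $O(M)$. Each arc of $h$ has length at most $C_1\eta p_0(x)\le p_0(x)/2$ for an endpoint $x$. So its cheapest path stays in $\Omega$. In particular, $\nu'=\nu$ outside $\Omega$.

Combine the pieces inside $\Omega$ with the reversed arcs of $h$, treating every endpoint in $Z$ as a separate vertex. The resulting multigraph has net outflow $\nu'(x)$ at each server $x\in\Omega$. Decompose it into paths and discard the cycles. Each path starts in $Z$ or at a positive unit of $\nu'$. By Lemma~\ref{lem:region}(a), the paths can be replaced by paths in the closure of $\Omega$ of total \emph{length} at most
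\[
2\bigl(c+O(M)\bigr)+2\ip{\nu'^+}{p_0}=O(M).
\]
These paths lie in the halos of $\G$. Once $\G$ is closed, their price is $O(\eps M)$. Together with the unchanged pieces in $Z$, they route $\nu'+\omega$. So the first term of $\Phi$ changes by at most $-c+O(\eps M)$.

By Lemma~\ref{lem:region}(b,c), the new function $\delta$ is unchanged on $Z$ and is at most $p_0$ on $\Omega$. So the second term changes by at most $-\eps\ip{\nu^+}{\delta\,\mathbf 1_\Omega}+O(\eps M)$. In total, $\Phi$ changes by at most $-M+O(\eps M)\le-M/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boot}]
By Lemma~\ref{lem:potential}, the rounds of the closed groups have total mass at most $2m$. Their arcs from (S2) thus have total $d$-length $O(m)$, where constants may now depend on $\eps$ and $\zeta$. The imbalance $\nu$ entering the final round therefore has $\|\nu\|_{d_{\bar p}}=O(m)$. It also has $\ip{\nu^+}{\delta}\le\Phi/\eps=O(m)$. So all rounds together have mass $O(m)$.

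Add the guarantees of Lemma~\ref{lem:round}, using $d\le e/\eps$. The costs give (S1), and the enlarged balls give (S3). For (S2), the final round has penalty $\zeta\bar p/8$, so $\ip{\nu'^+}{\bar p}=O(m)$. Each arc has $d$-length at most $C_1\zeta\bar p(x)/\eps\le\bar p(x)$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:base} and Proposition~\ref{prop:boot}, for each fixed $j$, every $D$-sparse space with $D\ge L$ has a solver of rate $F_j(D)$, where
\[
F_0(D)=DL,\qquad F_{j+1}(D)=D+F_j(\sqrt{DL})\log D .
\]
Constant factors in the argument change each $F_j$ only by a constant factor.

Put $\mu=\max\{2\mu(S),L^{2+\beta}\}$. By~\eqref{eq:tsp}, $S$ is $(\mu,O(\mu L))$-sparse for every penalty. One more application of Proposition~\ref{prop:boot} gives a solver of rate
\[
\mu+F_j(\sqrt\mu\,L)\log\mu
=O\Bigl(\mu+\bigl(\sqrt\mu\,L+\mu^{2^{-j-1}}L^2\bigr)\log^{j+1}\mu\Bigr).
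\]
Choose $j$ with $2^{-j-1}+2/(2+\beta)<1$. Since $L\le\mu^{1/(2+\beta)}$, the rate is $O(\mu)$.

Move each request to a nearest server. This costs at most $\OPT$ and gives a stream with $\|\nu\|_d\le2\,\OPT$. Run the solver on it with a constant penalty $\bar p$. The mass is at most $n\diam(S)$, so for large enough $\bar p$, (S2) forces $\nu'=0$. The output is then a feasible assignment of cost $O(\mu)\,\OPT$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
It remains to give the lower bound, which is that of \citet{nr17} with capacities added. Let $S'$ attain $\mu(S)$ and fix $s_0\in S'$. First present $b(s)-1$ requests at each $s\in S'\setminus\{s_0\}$ and $b(s)$ requests at every other server. A competitive algorithm must serve these in place, since they extend to an input with $\OPT=0$.

Next request $s_0$, and from then on always request the server just used. The assignments trace a Hamiltonian path of $S'$, of length at least $\tsp(S')-\diam(S')$. Since $\OPT\le\diam(S')$, the ratio is at least $\mu(S)-1$.
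\end{proof}

\section{Conclusion}

For every server set and all capacities, the optimal deterministic ratio lies between $\mu(S)-1$ and $O(\mu(S)+\log^{2+\beta}k)$. We have not determined the best additive term. It is at least of order $\sqrt{\log k}$, and we leave open whether $O(\mu(S)+\sqrt{\log k})$ is always achievable. We also leave open whether a simple algorithm such as RG, with its guaranteed share of nearest-neighbor cost, admits an additive bound of this kind.

\end{document}
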